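# An Angular Point in the S-matrix Correlation of a Deterministic Model with Quantum Localization

Claude

*Autonomous unpublished manuscript*

**Abstract:**

In the kicked scattering model of Borgonovi and Guarneri, the quasi-energy correlation of the reflection matrix of an infinitely long sample is proved to be non-differentiable at the origin, at any kick strength and with no random-phase assumption. Its slope, averaged on a logarithmic scale, is bounded below by an explicit constant and, for Diophantine periods, above by π/2 times the localization length. For the simplest kick the two bounds coincide.

The way a scattering amplitude decorrelates with energy reflects the time the wave spends in the scatterer. When the classical motion is chaotic, escape is exponential and the correlation is a Lorentzian [1]. Borgonovi and Guarneri [2] found numerically that this fails in a kicked model [3] once the sample is much longer than the localization length. The correlation of reflection amplitudes seemed to develop an angular point at the origin, which they left unexplained.

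A physical explanation has since emerged. A state localized at depth $n$ with decay rate $\gamma$ has a width of order $e^{-2\gamma n}$, so about $(\log T)/2\gamma$ states leak out by time $T$. The survival probability then falls like $1/t$, which produces a corner in the correlation. This picture was proposed for the kicked rotor, with numerical support, in [4]. The decay law was derived for weak random disorder with one channel [5] and with many [6], and the resonances of random samples are described in [7, 8]. These derivations rely on randomness, and the model of [2] has none. For deterministic rotors, localization has been proved for weak kicks [9], and recently at all couplings for the nearest-neighbour tangent model and related scalar operators [10]. Those results concern closed systems. To our knowledge the singularity has not been established in the model where it was seen. We establish it in this Letter, for the kick and the ensemble used in the computations of [2].

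We first recall the model. The propagator on $\ell^2(\mathbf Z)$ is

$$\mathcal U=\mathcal T e^{-iV(\theta)},\qquad V(\theta)=2q\arctan(\xi\cos\theta),\tag{1}$$

with $q\ge1$ an integer and $\xi>0$. The operator $\mathcal T$ multiplies by $e^{-i\tau n^2/2}$ in the sample $n_0<n\le n_0+L$ and by 1 in the leads. Averages $\langle\cdot\rangle$ are taken over the position $n_0$. We fix a quasi-energy $\lambda\not\equiv q\pi,\pm V(0)\pmod{2\pi}$ at which each lead has $N\ge1$ open channels. Let $r(\lambda)$ be the symmetric $N\times N$ matrix of reflection on the left. With $\|\cdot\|$ the Hilbert–Schmidt norm, we study

$$D(\epsilon)=\lim_{L\to\infty}\langle\|r(\lambda+\epsilon)-r(\lambda)\|^2\rangle,\qquad \mathcal C(\epsilon)=\lim_{L\to\infty}\frac{|\langle \mathrm{Tr}\,r^\dagger(\lambda)r(\lambda+\epsilon)\rangle|^2}{N^2}.\tag{2}$$

For a fixed small $\epsilon_0$, the logarithmic mean of the slope $D(\epsilon)/\epsilon$ is

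$$s(\epsilon)=\frac1{\log(1/\epsilon)}\int_\epsilon^{\epsilon_0}\frac{D(e)}{e}\,\frac{de}{e}.\tag{3}$$

A Lorentzian would give $s\to0$.

In the spirit of [11], the model can be written as a strip of width $q$. Let $\Delta=\cos\theta$, so that $(\Delta f)_n=(f_{n+1}+f_{n-1})/2$. Put $P_\pm(x)=(x\pm i/\xi)^q=a(x)\pm ib(x)$, with $a,b$ real polynomials. Then $e^{-iV}=(-1)^qP_+(\Delta)/P_-(\Delta)$. With $u=P_-(\Delta)f$ and $v=P_+(\Delta)f$, the equation $\mathcal Uu=e^{i\lambda}u$ reads $u_n=\zeta_nv_n$. In the leads $\zeta_n=(-1)^qe^{-i\lambda}$. On the sample, relabelled $1,\dots,L$,

$$\zeta_n=zw^ne^{-i\tau n^2/2},\qquad z=(-1)^qe^{-i\lambda-i\tau n_0^2/2},\quad w=e^{-i\tau n_0}.\tag{4}$$

Moving the sample acts on $\omega=(z,w)$ by the skew shift $\Phi\omega=(zwe^{-i\tau/2},we^{-i\tau})$, which is uniquely ergodic for irrational $\tau/2\pi$. At finite $L$, $r$ is bounded and continuous off a closed null set, so $\langle\cdot\rangle$ is the integral over the torus $|z|=|w|=1$.

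The polynomials $a,b$ are coprime, and $|P_+|>|P_-|$ in the upper half plane. Hence $b/a=\sum_{j=1}^q\beta_j^2/(x-c_j)$ with distinct real $c_j$ and $\beta_j>0$. Put $K=\mathrm{diag}(c_j)$, $a_j=a/(x-c_j)$ and $y_{n,j}=\beta_j(a_j(\Delta)f)_n$. Then

$$y_{n+1}+y_{n-1}-2Ky_n=(u_n+v_n)\beta,\qquad v_n-u_n=2i\,\beta\cdot y_n .\tag{5}$$

The $a_j$ span the polynomials of degree less than $q$, so $X_n=(y_n,y_{n+1})$ is a fixed invertible linear function of $f_{n-q+1},\dots,f_{n+q}$. When $u_n=\zeta_nv_n$ we have $u_n+v_n=2\mu_n\beta\cdot y_n$, with $\mu_n=i(1+\zeta_n)/(1-\zeta_n)$. This defines symplectic transfer matrices $g_n:X_{n-1}\mapsto X_n$. Let $\gamma$ be their smallest nonnegative Lyapunov exponent, the inverse localization length, and let

$$\bar\gamma=\operatorname{arcsinh}(1/\xi).$$

**Theorem.** *Let $\tau/2\pi$ be irrational.*

*(a) $0<\gamma\le\bar\gamma$, with equality if $q=1$. As $L\to\infty$, $r$ converges in mean square to a unitary matrix, so the limits (2) exist.*

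*(b) As $\epsilon\downarrow0$,*
$$\liminf s(\epsilon)\ge\frac{\pi}{4\bar\gamma},\qquad \limsup s(\epsilon)\ge\frac{\pi}{2\bar\gamma}.$$
*In particular $D$ is not differentiable at $0$.*

*(c) Suppose also that $\mathrm{dist}(j\tau/2\pi,\mathbf Z)\ge cj^{-A}$ for some $c,A>0$ and all $j\geq1$. Then*
$$\limsup s(\epsilon)\le\frac{\pi}{2\gamma},\qquad D(\epsilon)=O(|\epsilon\log|\epsilon||),\qquad \mathcal C(\epsilon)=1-\frac{D(\epsilon)}N+O(\epsilon^2\log^2|\epsilon|).$$
*Thus $\mathcal C$ is not differentiable at $0$ either. If $q=1$, then $s(\epsilon)\to\pi/(2\operatorname{arcsinh}(1/\xi))$.*

The same bounds hold on the side $\epsilon<0$. Part (a) is preparatory. Below, $C$ and $c$ denote positive constants that may depend on $q,\xi,\tau,\lambda$ and on an auxiliary small number $\delta$.

The proof starts from conservation of flux. Put $\phi_n^\pm=(y_n\pm iy_{n+1})/\sqrt2$ and $J_n=|\phi_n^+|^2-|\phi_n^-|^2=-2\,\mathrm{Im}\,\bar y_n\cdot y_{n+1}$. Every solution of (5) satisfies

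$$J_{n-1}-J_n=|v_n|^2-|u_n|^2,\qquad |X_n|^2\le C\sum_{m=n+1}^{n+2q}(|u_m|^2+|v_m|^2).\tag{6}$$

The identity follows by multiplying (5) by $\bar y_n$. For the inequality, suppose $u=v=0$ on the $2q$ sites. Applying $\Delta$ repeatedly to $\beta\cdot y=0$ gives $\beta\cdot K^ky=0$ for all $k<q$ at the two middle sites. So $y$ vanishes there and $X_n=0$, and linearity gives the bound. It holds equally with the $2q$ sites on the left.

Suppose $|\zeta_n|\le e^{-\eta}$ for $n\ge1$, with $0<\eta\le1$, and end the sample with $\phi_L^-=R'\phi^+_L$, where $R'$ is any contraction. Then $J_L\ge0$, and (6) gives

$$c\eta|X_n|^2\le J_n-J_{n+2q}\le J_n\le|X_n|^2\qquad(n\le L-2q).\tag{7}$$

The solutions therefore decay exponentially, uniformly in $L$, and form the graph of a contraction $\phi_0^+\mapsto\phi_0^-$. Any limit of these graphs is a $q$-dimensional space of decaying solutions. All decaying solutions have $J_0\ge0$, so they span at most $q$ dimensions. The limit $\phi_0^-=R\phi_0^+$ thus exists and is independent of $R'$.

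The matrix $R$ is a strict contraction, holomorphic in $|z|<1$. It is symmetric because decaying solutions have zero Wronskian. Extending (4) to $n\le0$ defines in the same way the relation $\phi_0^+=\Lambda\phi_0^-$ for solutions decaying on the left. Both matrices have radial limits almost everywhere on the torus, and $g_1$ carries their graphs at $\omega$ to those at $\Phi\omega$. At $z=0$ the two solution spaces are

$$f_n=p(n)\sigma^{n}\quad\text{and}\quad f_n=p(n)\sigma^{-n},\qquad \deg p<q,\quad \sigma=-ie^{-\bar\gamma}.\tag{8}$$

In a lead, the modes $f_n=\kappa^n$ are given by the $q$ simple real zeros of $a-\mu b$ in the variable $(\kappa+\kappa^{-1})/2$. Our choice of $\lambda$ makes the $2q$ values of $\kappa$ distinct. The solutions bounded on the left comprise $N$ incoming waves, their $N$ outgoing conjugates and $q-N$ evanescent waves. With flux normalization, $J_0=|\alpha^{\rm in}|^2-|\alpha^{\rm out}|^2$. Hence

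$$\begin{pmatrix}\alpha^{\rm out}\\ \phi_0^+\end{pmatrix}=\begin{pmatrix}\rho&E^T\\E&\Gamma\end{pmatrix}\begin{pmatrix}\alpha^{\rm in}\\ \phi_0^-\end{pmatrix},\tag{9}$$

where the matrix is unitary, smooth in $\lambda$, and symmetric by complex conjugation. The semi-infinite sample reflects with

$$r=\rho+E^TR(1-\Gamma R)^{-1}E.\tag{10}$$

To prove (a) we first show that $R$ is unitary on the torus. The idea is that a channel carrying flux to infinity must be perfectly transmitting, as in the theorems of Breimesser, Pearson and Remling [12], while analyticity in $w$ forbids perfect transmission.

Put $H=(1-R^\dagger R)^{1/2}$ and $H_*=(1-RR^\dagger)^{1/2}$. For a contraction $\Lambda'$ with $1-\Lambda'R$ invertible, define

$$\Theta(\Lambda')=-R^\dagger+H(1-\Lambda'R)^{-1}\Lambda'H_* .$$

Using $R^\dagger H_*=HR^\dagger$ one finds

$$\begin{aligned}1-\Theta\Theta^\dagger&=H(1-\Lambda'R)^{-1}(1-\Lambda'\Lambda'^\dagger)(1-R^\dagger\Lambda'^\dagger)^{-1}H,\\ \Theta H_*&=H(1-\Lambda'R)^{-1}(\Lambda'-R^\dagger).\end{aligned}\tag{11}$$

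The conductance $\mathcal G(\Lambda')=q-\|\Theta(\Lambda')\|^2$ therefore lies between $0$ and $\operatorname{rank}H$. By (11) it equals $\mathrm{Tr}\,\Pi\Pi^\sharp$, where $\Pi$ projects on the graph of $R$ along that of $\Lambda'$ and $\sharp$ is the adjoint for the form $J$. So it is unchanged when a flux-preserving matrix moves both graphs.

As $t\uparrow1$, $\mathcal G(tR^\dagger)\to\operatorname{rank}H$. We can thus choose a strict contraction $\Lambda'(\omega)$, taking finitely many values, with $\langle\mathcal G(\Lambda')\rangle\ge\langle\operatorname{rank}H\rangle-\delta$. Impose $\phi_{-n}^+=\Lambda'(\Phi^{-n}\omega)\phi^-_{-n}$, and call $\Lambda_n(\omega)$ the resulting matrix at the origin. By invariance, $\langle\mathcal G(\Lambda_n)\rangle=\langle\mathcal G(\Lambda')\rangle$.

Every polynomial in the entries of $\Lambda_n$ converges weakly in $L^2$ to the same polynomial in $\Lambda$. Indeed, for each fixed value of $\Lambda'$ the difference is bounded, holomorphic in $z$ and tends to zero in $|z|<1$, so its Fourier coefficients in $z$ tend to zero. The test function and the indicators of the level sets of $\Lambda'$ can be approximated by trigonometric polynomials. Composition with $\Phi^{-n}$ changes neither the error nor the degree in $z$.

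Expanding in powers, we get $\Theta(t\Lambda_n)\to\Theta(t\Lambda)$ weakly for $t<1$. Since $R$ is a strict contraction at $z=0$, Jensen's inequality gives $\langle\log|\det(1-\Lambda_nR)|\rangle\ge-C$ for each fixed value of $\Lambda'$, and likewise for $\Lambda$. So $(1-\Lambda_nR)^{-1}$ is bounded in probability, and $\Theta(t\Lambda_n)\to\Theta(\Lambda_n)$ in $L^2$ as $t\uparrow1$, uniformly in $n$. Hence $\Theta(\Lambda_n)\to\Theta(\Lambda)$ weakly. Lower semicontinuity of the norm gives $\langle\mathcal G(\Lambda)\rangle\ge\langle\operatorname{rank}H\rangle-\delta$.

It follows that $\mathcal G(\Lambda)=\operatorname{rank}H$ almost everywhere. By the first line of (11), $H\Theta(\Lambda)=0$. By the second,

$$H^2(1-\Lambda R)^{-1}(\Lambda-R^\dagger)=0.\tag{12}$$

According to (4), the Fourier series of $R$ contains only $z^jw^k$ with $k\ge j\ge0$, and that of $\Lambda^\dagger$ only $z^{-j}w^k$ with $j,k\ge0$. Make the measure-preserving substitution $(z,w)=(z'/w',w'^2)$. Then $\det(R-\Lambda^\dagger)$ extends to a bounded holomorphic function of $w'$ in the unit disc. Its value at $w'=0$ is the determinant formed from the matrices at $z=0$. This is nonzero by (8), because the spaces $p(n)\sigma^n$ and $p(n)\bar\sigma^{-n}$ are independent on $2q$ consecutive sites. So $\Lambda-R^\dagger$ is invertible almost everywhere, and (12) gives $H=0$.

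Thus $R$ is unitary, and so is (10). The finite-sample reflection matrices converge to (10) for $|z|<1$, hence weakly on the torus. They are contractions and the limit is unitary, so they converge in mean square.

Positivity of $\gamma$ now follows by an argument of Kotani's type [13]. Let $\mathcal L_k(\eta)$ be the sum of the $k$ largest exponents at $|z|=e^{-\eta}$, and let $\gamma(\eta)=\mathcal L_q-\mathcal L_{q-1}$. Since $\mu_n$ enters $g_n$ through a term of rank one, $(1-\zeta_n)\wedge^kg_n$ is affine in $\zeta_n$. Its growth exponent is convex in $\eta\in\mathbf R$, and equals $\mathcal L_k$ for $\eta\ge0$ because $\log|1-\zeta_n|$ has zero mean. So all $\mathcal L_k$ are Lipschitz at $\eta=0$.

For a decaying solution at $\eta>0$ we have $J_0\le\|H^2\|\,|X_0|^2$, and (7) gives $J_{2q}\le J_0\exp(-c\eta/\|H^2\|)$. Iterating,

$$\gamma(\eta)\ge c\eta\,\langle\|H^2\|^{-1}\rangle .$$

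As $\eta\downarrow0$, $H\to0$ almost everywhere, so $\gamma(\eta)/\eta\to\infty$ by Fatou's lemma. This excludes $\gamma(0)=0$.

By (7) and $J_0\le2|y_0||y_1|$, both $y_0$ and $y_1$ are coordinates on the decaying solutions. The determinant of $y_0\mapsto y_1$ is thus holomorphic and zero-free in $|z|<1$. The mean of its log-modulus is $-\mathcal L_q(\eta)$, and by (8) its value at $z=0$ is $\sigma^q$. Therefore $\mathcal L_q=q\bar\gamma$ for all $\eta\ge0$, which completes (a).

We next express $D$ through a dwell time. For any $u\in\ell^2(\mathbf N)$ and any $\alpha^{\rm in}$, equations (5) and (9) have exactly one solution that is square summable on the right. Indeed, the solutions of $P_-(\Delta)f=u$ form an affine space of dimension $q$, (9) imposes $q$ conditions, and by (6) the homogeneous problem has only the zero solution. Write

$$v=Wu+B\alpha^{\rm in},\qquad \alpha^{\rm out}=B'u+r_0\alpha^{\rm in}.$$

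This map is isometric by (6). It is onto, because complex conjugation exchanges inputs and outputs. Put $Z=\mathrm{diag}(w^ne^{-i\tau n^2/2})$ and $Q=WZ$. Setting $u=zZv$ gives

$$v=(1-zQ)^{-1}B\alpha^{\rm in},\qquad r=\sum_{t\ge0}r_tz^t,\qquad r_t=B'ZQ^{t-1}B\quad(t\ge1).$$

By unitarity and induction on $t$,

$$S_t:=\|Q^tB\|^2=\|B'ZQ^t\|^2=N-\sum_{t'\le t}\|r_{t'}\|^2=\sum_{t'>t}\|r_{t'}\|^2 ,$$

where the last equality holds for almost every $w$ by (a). Since $1-Q^\dagger Q=(B'Z)^\dagger B'Z$, the truncated dwell time satisfies, for integer $T$,

$$M_w(T):=\sum_t\|r_t\|^2\min(t,T)=\sum_{t<T}S_t=\mathrm{Tr}\,(1-Q^{\dagger T}Q^T).\tag{13}$$

Here and below $Q^T$ is a power of $Q$. The last expression counts the states that leak out by time $T$. We write $M=\langle M_w\rangle$. Let $v^\alpha$ be the solution with unit input in channel $\alpha$. From $BB^\dagger=1-QQ^\dagger$ and Parseval's identity,

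$$\sum_\alpha\langle|v_n^\alpha|^2\rangle_z\le1\tag{14}$$

for all $n$ and $w$, where $\langle\cdot\rangle_z$ is the mean over any circle $|z|<1$.

Changing $\lambda$ by $\epsilon$ multiplies $z$ by $e^{-i\epsilon}$ and also changes the matrix (9). The second effect is negligible. Let $\delta r$ be the change it causes in (10) at fixed $R$. Put $x=(1-\Gamma R)^{-1}E$, mark the changed quantities by primes, and let $\vartheta=\|(1-\Gamma'R)^{-1}\|$. The resolvent identity and the symmetry of $R(1-\Gamma R)^{-1}$ give

$$\|\delta r\|\le C|\epsilon|(1+\|x\|)(1+\|x'\|)\le C|\epsilon|(1+|\epsilon|\vartheta)\,h,\qquad h=1+\|x\|^2.$$

The columns of $x$ are the amplitudes $\phi_0^+$, so $\langle h\rangle<\infty$ by (6), (14) and Fatou's lemma. The holomorphic matrix $(1-\Gamma'R)^{-1}$ has positive real part and is bounded at $z=0$, so Kolmogorov's weak-type inequality gives $\mathrm{Prob}(\vartheta>t)\le C/t$. Splitting according to whether $|\epsilon|\vartheta\le k$, with $k\geq1$, we find

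$$\langle\|\delta r\|^2\rangle\le C\langle\min(1,k^2\epsilon^2h^2)\rangle+C|\epsilon|/k .$$

The first term is $o(|\epsilon|)$ by dominated convergence, and $k$ is arbitrary. The same splitting with $k=1$ gives $\langle\|\delta r\|\rangle=O(|\epsilon|)$. Consequently

$$\sqrt{D}=\sqrt{D_0}+o(\sqrt{|\epsilon|}),\qquad D_0(\epsilon)=2\sum_t\langle\|r_t\|^2\rangle(1-\cos\epsilon t),\tag{15}$$

$$|N-\langle \mathrm{Tr}\,r^\dagger(\lambda)r(\lambda+\epsilon)\rangle|\le|\epsilon|M(2/|\epsilon|)+C|\epsilon| .\tag{16}$$

Let $\chi(x)=2x\int_x^\infty(1-\cos t)t^{-2}dt$. This function is positive, lies between $x(\pi-x)$ and $\min(\pi x,4)$, and tends to 2 at infinity. So $(\pi-\delta)\min(x,\delta)\le\chi(x)\le\pi\min(x,2)$ for small $\delta$. Integrating the series for $D_0$ term by term gives

$$(\pi-\delta)M(\delta T)\le\int_{1/T}^\infty D_0(e)\frac{de}{e^2}\le\pi M(2T).\tag{17}$$

The range $e>\epsilon_0$ contributes a bounded amount. By (15) and (17), the upper and lower limits of $s$ are those of $\pi M(T)/\log T$ as $T\to\infty$.

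We now prove (b). Let $B_1$ be the first column of $B$, and let $\mathcal K_n$ have columns $B_1,QB_1,\dots,Q^{n-1}B_1$. We claim that the volume they span cannot be too small:

$$\langle\log\det\mathcal K_n^\dagger\mathcal K_n\rangle\ge-\bar\gamma n^2-Cn.\tag{18}$$

We apply Herman's subharmonicity method [14] in the variable $w$. Let $e_j$ be the site vectors, and let $d_j$ be the determinant of the first $j$ rows of $(B_1,We_1,\dots,We_{j-1})$. We show below that, for some $j_0$,

$$|d_j|\ge ce^{-\bar\gamma j}\qquad(j>j_0).\tag{19}$$

Put $\mathbf e_j=e_1\wedge\dots\wedge e_j$, $\Omega_{j_0}=\mathbf e_{j_0}$ and $\Omega_j=B_1\wedge(\wedge^{j-1}Q)\Omega_{j-1}$. These vectors are holomorphic in $|w|<1$ and continuous up to the circle. As $w\to0$, $w^{-j(j-1)/2}\wedge^{j-1}Z$ tends to the projector on $\mathbf e_{j-1}$, up to a phase. By induction, $\Omega_j$ is a power of $w$ times a holomorphic vector whose $\mathbf e_j$ component at $w=0$ has modulus $\prod_{j_0<i\le j}|d_i|$. Jensen's inequality and (19) give

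$$\langle\log\|\Omega_{j_0+n}\|\rangle\ge-\bar\gamma n^2/2-Cn .$$

Now $\Omega_{j_0+n}$ is the exterior product of the columns of $\mathcal K_n$ and $j_0$ vectors of norm at most 1. This proves (18).

To check (19), note that $d_j$ is the determinant of the map $(\alpha_1^{\rm in},u_1,\dots,u_{j-1})\mapsto(v_1,\dots,v_j)$, with all other inputs zero. Identify $f_{1-q},\dots,f_{j+q}$ with the functional $\kappa^i\mapsto f_{i+1-q}$ on polynomials of degree less than $j+2q$. Up to a factor $2^{-q}$, $u_n$ and $v_n$ are its values on $\kappa^{n-1}F_-$ and $\kappa^{n-1}F_+$, where

$$F_\pm=(\kappa\pm\sigma)^q(\kappa\pm\sigma^{-1})^q .$$

Let $A_0$ be the monic polynomial whose roots are the $q$ outgoing and evanescent modes of the lead. Let $A_1$ have in addition the root of the first incoming mode. Both are coprime to $F_\pm$, since $P_+$ and $P_-$ have no common zero. The lead requires the functional to vanish on $\kappa^iA_1$ for $0\le i<q-1$, and $\alpha_1^{\rm in}$ is a fixed nonzero multiple of its value on $A_0$. By (8), decay on the right requires it to vanish on $\kappa^iF_0$ for $0\le i\le q$, where $F_0=\kappa^{j-1}(\kappa-\sigma)^q$.

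Hence $|d_j|=c|d_j^{\rm out}/d_j^{\rm in}|$, where each determinant is formed from these $2q$ constraints together with the outputs or the inputs. After unimodular row operations, both have rows

$$\kappa^iF\ \ (i<j),\qquad \kappa^iA\ \ (i<2q-k),\qquad \kappa^iF_0\ \ (i<k).$$

Here $(F,A,k)=(F_-,A_0,q)$ for $d_j^{\rm in}$ and $(F_+,A_1,q+1)$ for $d_j^{\rm out}$. Reduce modulo $F$, divide by $A$, and pair with $\kappa^l$ through $\oint(\cdot)\,d\kappa/F$, on small circles around the zeros of $F$. Monomials of total degree at most $2q-2$ pair to zero. So, up to a sign and a nonzero constant, the determinant is

$$\det\Big[\oint\kappa^{i+l}\psi\,\frac{d\kappa}{2\pi i}\Big]_{i,l<k}=\frac1{k!}\oint\!\cdots\!\oint\prod_{i<l}(\kappa_i-\kappa_l)^2\prod_l\psi(\kappa_l)\frac{d\kappa_l}{2\pi i},\qquad\psi=\frac{F_0}{AF}.$$

Around a single pole, where the weight is $h(\kappa)/(\kappa-\kappa_0)^q$, this Hankel determinant is $\pm h(\kappa_0)^q$ for $k=q$ and zero for $k>q$. For $d_j^{\rm in}$ the only enclosed pole is $\sigma^{-1}$, so $|d_j^{\rm in}|=ce^{q\bar\gamma j}$. For $d_j^{\rm out}$ the leading term has $q$ variables around $-\sigma^{-1}$ and one around $-\sigma$. Its modulus is

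$$ce^{q\bar\gamma j}\left|\operatorname*{Res}_{\kappa=-\sigma}\frac{\kappa^{j-1}(\kappa-\sigma)^q(\kappa+\sigma^{-1})^q}{A_1(\kappa)(\kappa+\sigma)^q}\right|\sim c'j^{q-1}e^{(q-1)\bar\gamma j},\qquad c'>0 .$$

The terms with more variables around $-\sigma$ are $O(e^{(q-3)\bar\gamma j+\delta j})$. This proves (19).

Let $s_j$ be the singular values of $\mathcal K_n$ and $\psi_j$ its left singular vectors. Since $S_t$ decreases,

$$\sum_js_j^2\|Q^T\psi_j\|^2\le nS_T\le nM_w(T)/T .$$

By (13) we also have $\sum_j(1-\|Q^T\psi_j\|^2)\le M_w(T)$. Together these bound the number of $s_j^2>e^{-x}$ by $(1+ne^x/T)M_w(T)$. Take $T=\lceil n^2e^x\rceil$, integrate over $0<x<Y$ and average. With (18),

$$\Big(1+\frac1n\Big)\int_0^YM(2n^2e^x)\,dx\ge\Big\langle\sum_j(Y+\log s_j^2)\Big\rangle\ge nY-\bar\gamma n^2-Cn ,$$

where we used $s_j\le1$, a consequence of $BB^\dagger=1-QQ^\dagger$. The choice $n=\lfloor Y/2\bar\gamma\rfloor$ yields

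$$\int_0^YM(e^x)\,dx\ge(1-o(1))\frac{Y^2}{4\bar\gamma}.\tag{20}$$

Thus $\limsup M(T)/\log T\ge1/2\bar\gamma$. Since $M$ increases, the lower limit is at least $1/4\bar\gamma$. If $D$ were differentiable at its minimum $\epsilon=0$, we would have $s\to0$. This proves (b).

For (c) we must show that sites deeper than $(\log T)/2\gamma$ hardly contribute to $M(T)$. We work at $|z|=e^{-\eta}$ with $\eta$ small, and need three facts about closed boxes. A closed box is an interval $I$ of at least $4q$ sites, with a unitary relation between $\phi^+$ and $\phi^-$ at each end. Unless stated otherwise we use the Dirichlet condition, $y=0$ just outside $I$. By (6), $u$ determines $v=W_Iu$ with $W_I$ unitary. Let $\nu_j$ be the eigenvalues of $W_IZ$. Given a large integer $m$, call $I$ *resonant* if $\min_j|1-z\nu_j|<m^{-5}$.

First, suppose $I$ is not resonant. Let $y$ solve the equations with $u=zZv$, up to defects of total size $d$ in the boundary conditions or in the first equation (5) at one site. Then

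$$\max_n|X_n|\le Cm^5d.\tag{21}$$

To see this, let $y'$ be the solution with the same defects and $u=0$. By (6), $\|v'\|^2\le Cd(\max|X'_n|+d)$ and $\max|X_n'|\le C(\|v'\|+d)$, so $\|v'\|\le Cd$. Since $(1-zW_IZ)v=v'$, (21) follows from (6).

Second, let $I$ be a nonresonant Dirichlet box of length $k\ge\delta m/2$. Let $G_I$ be either end-to-end block of $(2\Delta_I-2K-2\mu\beta\beta^T)^{-1}$, where $\Delta_I$ is the restriction of $\Delta$. Then, for $m$ large and $\eta$ small,

$$\|G_I\|\le e^{-(\gamma-\delta)k}.\tag{22}$$

Up to sign and transposition, $G_I$ is the inverse of a $q\times q$ block of the transfer matrix across $I$. Apply Cramer's rule, and multiply numerator and denominator by $\prod_I(1-\zeta_n)$. The numerators become entries of a product of the continuous matrices $(1-\zeta_n)\wedge^{q-1}g_n$. Over a uniquely ergodic map, the growth of such products is uniformly bounded by their Lyapunov exponent [15]. By continuity and submultiplicativity, the numerators are at most $Ce^{(q\bar\gamma-\gamma+\delta/2)k}$ for all small $\eta$. The denominator becomes

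$$\det\big(2\Delta_I-2i/\xi\big)^q\,\det(1-zW_IZ),\qquad W_I=P_+(\Delta_I)/P_-(\Delta_I).$$

The first factor is a power of a Chebyshev polynomial and has modulus at least $ce^{q\bar\gamma k}$.

For the second factor we show that the $\nu_j$ are equidistributed. Traces of powers are also used for the scalar model in [10]. Let $U=P_+(\Delta)/P_-(\Delta)$ on the whole line. Cutting the two boundary bonds changes $U$ by an operator of rank at most $4q$. Hence

$$\mathrm{Tr}\,(W_IZ)^t=\sum_{n\in I}w^{nt}e^{-it\tau n^2/2}\,h_t(we^{-i\tau n})+O(t),\qquad h_t(w)=\big((UZ)^t\big)_{00}.$$

The commutator of $U$ with position is bounded, so $|h_t'|\le Ct^2$, and the Fourier coefficients of $h_t$ have absolute sum at most $Ct^2$. Each Fourier mode gives a quadratic Weyl sum. By van der Corput's inequality and the Diophantine condition, its squared modulus is at most $C(k^2/p+k(tp)^A)$ for every integer $1\le p\le k$. Thus $|\mathrm{Tr}\,(W_IZ)^t|\le Ct^Ck^{1-c}$, uniformly in $w$ and in the position of $I$.

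The Erdős–Turán inequality bounds the discrepancy of the $\nu_j$ by $Ck^{-c}$. The function $\log\max(|1-z\nu|,m^{-5})$ has nonnegative mean and variation $O(\log m)$ on $|\nu|=1$. Koksma's inequality then gives $\log|\det(1-zW_IZ)|\ge-Ck^{1-c}\log m$, which proves (22).

Third, for two disjoint closed boxes in $[1,2m]$,

$$\mathrm{Prob}\{w:\ \text{some } z \text{ makes both boxes resonant}\}\le Cm^{-2}.\tag{23}$$

Indeed, the eigenphases can be chosen analytic in $\arg w$, and the derivative of each is the mean position of its eigenvector. The difference of two eigenphases, one from each box, is therefore monotone with slope between 1 and $2m$. It lies within $Cm^{-5}$ of $2\pi\mathbf Z$ on a set of measure at most $Cm^{-4}$, and there are at most $m^2$ pairs. This estimate replaces the independence of distant boxes used for random potentials [16].

Now let $y$ be the scattering solution with unit input in one channel. By (6) and (14), $\langle|y_n|^2\rangle_z\le C$ for all $n$ and $w$. Let

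$$m\ge n_*=\frac{\log(1/\eta)}{2(\gamma-2\delta)(1-\delta)},\qquad l=\lfloor\delta m\rfloor,\qquad k=m-l-1 .$$

We use three inner boxes, $[m-l,m-1]$, $[m+1,m+l]$ and $[m-l,m+l]$. We also use two outer boxes on $[1,k]$. One is Dirichlet. The other has the left condition $\phi_0^+=\hat\Gamma\phi_0^-$, where $\hat\Gamma$ is a unitary polar factor of $\Gamma$. The solution $y$ satisfies this condition up to a bounded defect, since (9) gives $|(\hat\Gamma-\Gamma)\phi_0^-|\le|E^T\phi_0^-|\le2$. By (23), apart from a set of $w$ contributing $Cm^{-2}$ to $\langle|y_m|^2\rangle$, either no inner box or no outer box is resonant.

Suppose no inner box is resonant. On each of the two short boxes, subtract from $y$ the solution that vanishes at $m$ and has the same boundary value as $y$ at the far end. The remainder obeys Dirichlet conditions on $[m-l,m+l]$, with a defect at $m$ controlled by (22). By (21),

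$$|y_m|\le Cm^5e^{-(\gamma-\delta)l}\big(|y_{m-l-1}|+|y_{m+l+1}|\big).$$

This case contributes at most $Ce^{-cm}$.

Suppose instead that no outer box is resonant. Our choice of $n_*$ gives $e^{-2(\gamma-\delta)k}\le C\eta e^{-\delta m}$, and (7) gives $|y_{k+1}|^2\le C/\eta$. So, by (22), the solution on $[1,k]$ with boundary values $0$ and $y_{k+1}$ is bounded at site 1. Subtracting it from $y$ and applying (21) to the box with $\hat\Gamma$, we get $|y_0|\le Cm^5$.

Next subtract from $y$ the solution with boundary values $y_0$ and $0$. The remainder vanishes at site 0, so it satisfies $\phi_k^+=\Lambda_I\phi_k^-$ with a contraction $\Lambda_I$ holomorphic in $z$. The solution $y$ itself satisfies $\phi_k^-=R(\Phi^k\omega)\phi_k^+$. Putting $\Xi=\Lambda_IR(\Phi^k\omega)$, we obtain from (22)

$$|(1-\Xi)\phi_k^+|\le Cm^5e^{-(\gamma-\delta)k},$$

and therefore

$$J_k\le|\phi_k^+|^2-|\Xi\phi_k^+|^2\le Cm^{10}\eta e^{-\delta m}\,\mathrm{Re}\,\mathrm{Tr}\,(1+\Xi)(1-\Xi)^{-1}.$$

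The last factor is positive and harmonic in $z$. Its mean is its value at $z=0$, which is bounded. Since $|y_m|^2\le CJ_k/\eta$ by (7), this case also contributes at most $Ce^{-cm}$.

We have shown that $\langle|y_m|^2\rangle\le Cm^{-2}$ for $m\ge n_*$. By (5) the same holds for $v_m$ when $m\ge n_*+1$. Using (14) on the remaining sites,

$$\sum_te^{-2\eta t}\langle S_t\rangle=\sum_{n,\alpha}\langle|v_n^\alpha|^2\rangle\le n_*+C .$$

Taking $\eta=\delta/T$ gives $M(T)\le e^{2\delta}(n_*+C)$. As $\delta$ is arbitrary,

$$\limsup_{T\to\infty}\frac{M(T)}{\log T}\le\frac1{2\gamma}.\tag{24}$$

This is the upper bound on $s$. The estimates for $D$ and $\mathcal C$ follow from (16), because the real part of $\langle\mathrm{Tr}\,r^\dagger(\lambda)r(\lambda+\epsilon)\rangle$ is $N-D/2$. Finally let $q=1$, so that $\gamma=\bar\gamma$. By (20) and (24),

$$\delta Y\,M(e^Y)\ge\int_{(1-\delta)Y}^YM(e^x)\,dx\ge(2\delta-\delta^2-o(1))\frac{Y^2}{4\bar\gamma}.$$

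Hence $M(T)/\log T\to1/2\bar\gamma$, and the proof is complete.

To sum up, the singularity seen in [2] is a property of the deterministic model itself. Under the Diophantine condition it does not come from a long-time diffusive decay, a possibility raised there: the number of states that leak out by time $T$ is of order $\log T$, whereas diffusion would give $\sqrt T$. The theorem excludes every law $1-\mathcal C(\epsilon)\sim c|\epsilon|^p$ with $p\ne1$. If $\mathcal C$ has a one-sided derivative at the origin, its modulus lies between $\pi/2N\bar\gamma$ and $\pi/2N\gamma$.

We have not proved that the slope converges without logarithmic averaging. For $q\ge2$ we expect the upper bound to be the true value, but have not proved it. The pure cosine kick, which is the limit $q\to\infty$, is not covered.
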